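\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dr}{\mathcal{D}_{\mathrm{rat}}}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Which twisted vertex algebras can be bosonized]{Free fermions of order $N$, self-adjoint differential operators and the existence of boson-fermion correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

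\begin{abstract}
We determine which twisted vertex algebras of free fermions can be bosonized. A symmetric bicharacter of order $N$ on $n$ odd generators, with poles of arbitrary order, defines a self-adjoint matrix differential operator $P$ of size $nN$. We prove that a boson-fermion correspondence can exist only if $P$ is invertible and $nN$ is even, and that it needs at least $nN/2$ bosons. Conversely, these two conditions give a correspondence with exactly $nN/2$ bosons whenever $nN>2$. They also do so for $nN=2$ if the bicharacter is homogeneous or has simple poles. For a general bicharacter with $nN=2$ we find the exact condition for a correspondence with bilinear Heisenberg fields, and an example that violates it. In particular, the neutral fermion of order $N$ can be bosonized if and only if $N$ is even. The main tool is a normal form for self-adjoint matrices over the Weyl algebra.
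\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A boson-fermion correspondence rewrites a system of free fermions in terms of Heisenberg fields and their exponentials. The correspondence of type A (\cite{Fr}, \cite{Kac}) is an isomorphism of vertex superalgebras. The correspondence of type B (\cite{DJKM}) has a pole at $z=-w$ and needs a wider framework. Anguelova \cite{A} introduced twisted vertex algebras of order $N$, which allow poles at all the points $z=\epsilon^iw$ with $\epsilon^N=1$. She extended the bicharacter construction of Borcherds \cite{Bor} to these algebras and found the correspondence of type D-A for the neutral fermion. She showed that types B and D-A are isomorphisms of twisted vertex algebras of order 2.

These examples were developed further in \cite{ACJ} and \cite{A14}, and an analogue for the $\beta\gamma$ system was given in \cite{A15}. Rehren and Tedesco \cite{RT} identified one neutral fermion in the variable $z$ with $N$ neutral fermions in the variable $z^N$. Together with type A, this bosonizes the neutral fermion at every even order. Twisted bosonizations of several standard fermions appear in \cite{tKvdL} and \cite{BV}. All of these works treat particular two-point functions with simple poles. The question raised in \cite{A}, of which other correspondences exist, calls for a criterion that applies to every bicharacter. We know of no earlier criterion of this kind.

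We give one here. It covers any number $n$ of fermions, any order $N$ and any symmetric bicharacter, with no bound on the orders of the poles and no homogeneity assumption. For $nN>2$ it reads:
\begin{quote}
\emph{A boson-fermion correspondence exists if and only if the anticommutator of the fermions is an invertible operator and $nN$ is even.}
\end{quote}
The obstructions hold for all isomorphisms, including those which are nonlinear in the fermions and respect no grading. As a consequence we also correct the order $N$ version of type D-A stated in \cite{A}, which uses a single Heisenberg field.

\subsection{Overview of the paper}

Section \ref{sec:not} fixes the definitions and attaches the operator $P$ to a bicharacter. Section \ref{sec:main} states the classification (Theorem \ref{thm:main}) and works out examples. The proofs occupy the rest of the paper.

In Section \ref{sec:weyl} we prove a normal form for self-adjoint matrices over the Weyl algebra (Theorem \ref{thm:weyl}). It is a noncommutative counterpart of Harder's theorem on forms over a polynomial ring (see \cite{Knus}). The congruence problem for constant coefficient operators was solved by Djokovi\'c and Szechtman \cite{DS}, and the corresponding statement for modules without a form is Stafford's theorem \cite{St}. Our proof uses Hermite's reduction, Eichler's transformations, and the idea of Cannings and Holland \cite{CH} and Wilson \cite{W} of describing modules over the Weyl algebra by local subspaces.

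In Section \ref{sec:proof} we construct the correspondences and prove the obstructions. The obstruction for odd $nN$ combines Li's operator $\Delta$ \cite{Li} with the known reducibility of the Ramond sector of an odd number of fermions (see \cite{BV}).

One case is settled only in part. For $nN=2$ there are invertible bicharacters which have no correspondence with bilinear Heisenberg fields. We do not know whether they have one with Heisenberg fields of higher degree. They are bosonized as soon as the order is doubled.

\section{Notation and background}\label{sec:not}

\subsection{Notation}

We work over $\C$. Let $\epsilon$ be a primitive $N$th root of unity. Put $t=z^N$, $s=w^N$, $\partial=\partial_t$, $\partial^{(j)}=\partial^j/j!$ and $R=\C[t^{\pm1}]$. We use three rings of differential operators,
\[
A_1=\C[t][\partial]\ \subset\ \D=R[\partial]\ \subset\ \Dr=\C(t)[\partial].
\]
The formal adjoint $*$ fixes functions, sends $\partial$ to $-\partial$, reverses products and transposes matrices. The matrices $P$ and $Q^*PQ$ are \emph{congruent} over a ring if $Q$ is invertible over that ring.

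For $a\in\C$ we write $x=t-a$, $O_a=\C[[x]]$ and $K_a=\C((x))$. An operator in $\Dr$ which preserves $O_a$ has coefficients regular at $a$, as one sees by applying it to $1,x,x^2,\dots$.

If $U$ is a vertex superalgebra and $S$ is a commutative differential algebra, then $U\ten S$ is a vertex superalgebra with
\begin{equation}\label{eq:tensor}
(u\ten g)_{(m)}(u'\ten g')=\sum_{j\ge0}u_{(m+j)}u'\ten(\partial^{(j)}g)\,g'.
\end{equation}

\subsection{Twisted vertex algebras and bosonizations}

We use twisted vertex algebras $(V,W,\pi,Y)$ of order $N$ as defined in \cite{A}, with one change: we put no numerical bound on the powers of $w$ (the shifts) in the operator product expansions. The bound in \cite{A} fails already for type D-A. There the value of the bicharacter on $(\phi\cdot D\phi)\ten(\phi\cdot T\phi)$ is $-2w/(z^2-w^2)^2$, whose residue at $z=w$ is $1/(2w^2)$. Accordingly, we do not ask bicharacters to be shift-restricted.

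Let $\mathcal F$ be the $\C[z^{\pm1}]$-span of the vertex operators $Y(v,z)$, $v\in V$. It is stable under $z\mapsto\epsilon z$, so $\mathcal F=\bigoplus_{i=0}^{N-1}z^i\A$, where $\A$ is the invariant part. We regard the elements of $\A$ as mutually local fields in the variable $t$, and call $\A$ the \emph{field algebra}.

\begin{defn}\textbf{(Isomorphism)}
An isomorphism of twisted vertex algebras of order $N$ is an even linear bijection of the spaces of states which preserves the vacuum and carries one space $\mathcal F$ onto the other.
\end{defn}

Thus, as in \cite{A} and \cite{A15}, each vertex operator on one side is a finite sum of shifted vertex operators on the other side.

\begin{defn}\label{def:lattice}\textbf{(Lattice type, bosonization)}
Let $L$ be an integral lattice of finite rank, of any signature and possibly degenerate. Let $V_L$ be its vertex superalgebra \cite{Kac}, and let $\sigma$ be an automorphism of $V_L$ of finite order which lifts an isometry of $L$.

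A twisted vertex algebra is \emph{of lattice type}, with lattice $L$, if $W$ is a $\Z_2$-graded weak $\sigma$-twisted $V_L$-module and $\A$ is spanned by those fields $t^jY_W(v,t)$, with $j\in\mathbb Q$ and $v$ an eigenvector of $\sigma$, which contain only integer powers of $t$.

A \emph{bosonization}, or boson-fermion correspondence, is an isomorphism with a twisted vertex algebra of lattice type. Its \emph{Heisenberg fields} are the fields of the vectors $h\in L\ten\C\subset V_L$.
\end{defn}

The bosonic sides of types A, B and D-A are of lattice type with $L=\Z$. The isometry is $-1$ for type B and $1$ for the other two.

For a commutative differential $R$-algebra $S$, formula \eqref{eq:tensor} makes $\A_S=\A\ten_RS$ a vertex superalgebra. A twisted module is the same as a homomorphism to a local system of twisted fields \cite{Li}. So in Definition \ref{def:lattice}, if $\sigma^e=1$, we get a surjective $S$-linear homomorphism
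\begin{equation}\label{eq:varpi}
\varpi:V_L\ten S\longrightarrow\A_S,\qquad S=\C[t^{\pm1/e}].
\end{equation}

\subsection{Free fermions from a bicharacter}

A symmetric bicharacter $r$ of order $N$ on the Grassmann algebra $\C\{\phi_1,\dots,\phi_n\}$ is determined by its values on the generators. These are arbitrary functions
\[
r_{\mu\nu}(z,w)\in\C[z,w,(z^N-w^N)^{-1}],\qquad r_{\mu\nu}(z,w)=-r_{\nu\mu}(w,z).
\]
We call $r$ \emph{homogeneous} if there are numbers $\Delta_\mu$ such that each $r_{\mu\nu}$ is homogeneous of degree $-\Delta_\mu-\Delta_\nu$. The bicharacters of types A, B and D-A are homogeneous.

Denote by $F_N(r)$ the twisted vertex algebra given by the bicharacter construction of \cite{A}. Its space of states $W$ is the exterior algebra on generators $D^{(j)}\phi_\mu$, $j\ge0$. The field $\phi_\mu(z)$ is the sum of the multiplication by $\sum_jz^jD^{(j)}\phi_\mu$ and of the odd derivation $D^{(j)}\phi_\nu\mapsto\partial_w^{(j)}r_{\mu\nu}(z,w)|_{w=0}$. The other vertex operators are spanned by the Wick products, for this splitting, of the fields $\partial_z^j\phi_\mu(\epsilon^iz)$.

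Following \cite{RT}, we separate the powers of $z$ modulo $N$:
\[
\phi_\mu(z)=\sum_{i=0}^{N-1}z^i\chi_{(\mu,i)}(t),\qquad
r_{\mu\nu}(z,w)=\sum_{i,j=0}^{N-1}z^iw^j\rho_{(\mu,i),(\nu,j)}(t,s).
\]
Put $k=nN$ and renumber the components as $\chi_1,\dots,\chi_k$. They have the two-point function $\rho$, and so
\[
\{\chi_i(t),\chi_j(s)\}=P_{ij}(t,\partial)\,\delta(t-s),\qquad (Pg)(t)=-\Res_{s=t}\rho(t,s)g(s)\,ds .
\]
Here $P\in\Mat_k(A_1)$ and $P^*=P$. Every such $P$ occurs: take
\[
\rho_{ij}=\tfrac12\bigl(P_{ij}(t,\partial_t)+P_{ji}(s,\partial_s)\bigr)(t-s)^{-1}.
\]
If $r$ has at most simple poles, then $P$ is a matrix of polynomials. For $g\in R^k$ put $\chi(g)=\Res_tg^{T}\chi(t)$. Then $\{\chi(g),\chi(g')\}=\Res_tg^TPg'$.

\begin{lem}\label{lem:structure}
Let $\A$ be the field algebra of $F_N(r)$.
\begin{enumerate}
\item $\A$ is a vertex superalgebra, and the Wick monomials in the fields $\partial^j\chi_i$ form a basis of $\A$ over $R$. Let $\A^p$ be the span of those of degree $p$. For $m\ge0$, the $m$th products of $\A^1$ with $\A^p$, in either order, lie in $\A^{p-1}$.
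\item If $Q\in GL_k(S[\partial])$, the fields $Q^*\chi$ have the anticommutator $Q^*PQ$ and freely generate $\A_S$ over $S$.
\item Up to isomorphism, $F_N(r)$ depends only on $N$ and on the congruence class of $P$ over $A_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The fields $\partial_z^j\phi_\mu(\epsilon^iz)$ and $\partial^j\chi_i$ have the same span over $\C[z^{\pm1}]$. So the Wick monomials span $\A$, and the statements about products follow from Wick's theorem.

We have $\chi_i(t)|0\rangle=\sum_{l\ge0}t^l\xi_{i,l}$, where the $\xi_{i,l}$ are the generators of $W$. The derivatives of these series are linearly independent over $\C(t)$, because the polynomials $l(l-1)\cdots(l-j+1)$ are. A Wick monomial sends the vacuum to an exterior product of such derivatives. Hence the monomials are independent, which proves (1).

Part (2) follows from (1), since the derivatives of the fields $Q^*\chi$ form another $S$-basis of $\A^1_S$.

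The modes $\chi(g)$ with $g\in\C[t]^k$ kill the vacuum. Each of the remaining Fourier modes is the multiplication by some $\xi_{i,l}$ plus an operator which lowers the degree. Therefore $W$ is the Clifford module induced from the relations $\chi(g)|0\rangle=0$, $g\in\C[t]^k$. A matrix $Q\in GL_k(A_1)$ acts bijectively on $\C[t]^k$, and $(Q^*\chi)(g)=\chi(Qg)$. So it identifies the induced modules for $P$ and $Q^*PQ$, with their vacua, and by (2) it identifies the field algebras.
\end{proof}

For $P=1$, the algebra $\A$ is $F^{\ten k}\ten R$, where $F^{\ten k}$ is the vertex superalgebra of $k$ neutral fermions $\psi_i(t)\psi_j(s)\sim\delta_{ij}/(t-s)$. For general $P$ it is a Clifford chiral algebra in the sense of \cite{BD}.

\section{Correspondences of order $N$: classification, examples}\label{sec:main}

\subsection{The classification}

\begin{defn}\textbf{(Invertible bicharacter, defect)}
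The bicharacter $r$ is \emph{invertible} if $P\in GL_k(\D)$. Its \emph{defect} is then $d=\dim\C[t]^k/P\,\C[t]^k$.
\end{defn}

A bicharacter with simple poles is invertible of defect $d$ exactly when $\det P=ct^d$ with $c\neq0$. We call the Heisenberg fields of a bosonization \emph{bilinear} if they lie in $\A_S^0\oplus\A_S^2$, as they do in types A, B and D-A.

\begin{thm}\label{thm:main}
Let $r$ be any symmetric bicharacter of order $N$ on $n\ge1$ odd generators, and let $k=nN$.
\begin{enumerate}
\item If $F_N(r)$ has a bosonization with lattice $L$, then $r$ is invertible, $k$ is even, and $L$ is positive semidefinite of rank at least $k/2$.
\item Let $r$ be invertible of defect $d$, and let $k$ be even. Suppose that $k>2$ or that $d$ is even. Then the isomorphism class of $F_N(r)$ depends only on $n$, $N$ and $d$, and $F_N(r)$ has a bosonization with $L=\Z^{k/2}$ and bilinear Heisenberg fields. For even $d$ we have $\sigma=1$. For odd $d$, the automorphism $\sigma$ lifts the reflection in one basis vector.
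\item Let $r$ be invertible, $k=2$ and $d$ odd. Then $F_N(r)$ has a bosonization with bilinear Heisenberg fields if and only if $P$ is congruent over $\D$ to a matrix of functions, and one can then take $L=\Z$. This condition holds if $r$ is homogeneous or has simple poles. It does not always hold.
\end{enumerate}
\end{thm}

In part (2), the bosonic space of states is $V_{\Z^{k/2}}$ for $d=0$. For $d=1$ it is $V_{\Z^{k/2-1}}\ten B_B$, where $B_B$ is the bosonic space of type B. In both cases the vacuum goes to the standard vacuum.

\begin{cor}
Suppose that $nN\neq2$, or that $r$ is homogeneous, or that $r$ has simple poles. Then $F_N(r)$ has a bosonization if and only if $r$ is invertible and $nN$ is even. The least possible rank of the lattice is $nN/2$.
\end{cor}

A bicharacter of order $N$ is also a bicharacter of order $N'$ for every multiple $N'$ of $N$. The correspondence of type D-A arises from such an increase of the order. If it is allowed, there are no exceptions.

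\begin{cor}\label{cor:order}
There is a multiple $N'$ of $N$ for which $F_{N'}(r)$ has a bosonization if and only if $r$ is invertible. In that case every multiple with $nN'$ even and $nN'\ge4$ will do.
\end{cor}

The existence statement rests on the following normal form.

\begin{thm}\label{thm:weyl}
Let $P\in\Mat_k(A_1)$ be self-adjoint and invertible over $\Dr$. Put
\[
d_a=\dim O_a^k/PO_a^k,\qquad f=\prod_{a\in\C}(t-a)^{d_a}.
\]
If $k\ge3$, or if $k=2$ and all $d_a$ are even, then $P$ is congruent over $A_1$ to $\diag(1,\dots,1,f)$.
\end{thm}

In particular, every self-adjoint element of $GL_k(A_1)$ is of the form $Q^*Q$ with $Q\in GL_k(A_1)$.

\subsection{Examples}

\begin{example}\textbf{(Type D-A of order $N$)}
Let $n=1$ and $r=1/(z-w)$. Number the components by $0\le i\le N-1$. Then $P_{ij}=\delta_{i+j,N-1}$, so $r$ is invertible with $d=0$. A bosonization exists if and only if $N$ is even. For $N=2p$, the isomorphism of \cite{RT} followed by type A gives
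\[
\phi(z)\longmapsto\sum_{j=1}^{p}\bigl(z^{j-1}e^{-\alpha_j}(z^N)+z^{N-j}e^{\alpha_j}(z^N)\bigr),
\]
where $\alpha_1,\dots,\alpha_p$ is the standard basis of $\Z^p$. By Theorem \ref{thm:main}, fewer than $p$ bosons never suffice.

The order $N$ formulas of \cite{A} use one Heisenberg field, so they do not give a bosonization for $N\ge3$. For odd $N$ this can also be seen directly. The Heisenberg field proposed there is a combination of the products $:\!\chi_i\chi_{N-1-i}\!:$, and it commutes with $\chi_{(N-1)/2}$.
\end{example}

\begin{example}\textbf{(Type B of order $N$)}
Let $n=1$ and $r=(z-w)/(z+w)$. For $N=2$ we get $P=\diag(2t,-2)$, so $r$ is invertible with $d=1$. At order $N=2p$ it is bosonized by $p-1$ untwisted bosons and one twisted boson.
\end{example}

\begin{example}\textbf{(Fermions with no bosonization)}
The sum of the two bicharacters above has $\det P=-4t-1$ at order 2. The symplectic fermions, with $r_{12}=(z-w)^{-2}$ and $r_{11}=r_{22}=0$, have $P=\left(\begin{smallmatrix}0&-\partial\\ \partial&0\end{smallmatrix}\right)$ at order 1. Neither is invertible, so neither has a bosonization at any order.
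\end{example}

\begin{example}\label{ex:exotic}\textbf{(The exception for $nN=2$)}
Let $r$ be a bicharacter with $(n,N)=(1,2)$ or $(2,1)$ whose operator is
\[
P=\begin{pmatrix}-\partial(t+1)\partial&-1-\partial(t^2-1)\\ -1+(t^2-1)\partial&(t+1)(t-1)^2\end{pmatrix}.
\]
The equation $Py=u$ has the unique solution
\[
y_1=(t^2-1)v-u_2,\qquad y_2=-u_1-((t+1)v)',\qquad v=t^{-1}\bigl(u_2'+(t-1)u_1\bigr).
\]
It is polynomial, for polynomial $u$, exactly when $u_2'(0)=u_1(0)$. So $r$ is invertible with $d=1$. In Section \ref{sec:two} we show that $F_N(r)$ has no bosonization with bilinear Heisenberg fields.
\end{example}

\section{Self-adjoint matrices over the Weyl algebra}\label{sec:weyl}

\subsection{Reduction to order zero}

\begin{lem}\label{lem:hermite}
A self-adjoint $P\in GL_k(\Dr)$ is congruent over $\Dr$ to a matrix $\diag(1,\dots,1,g)$ with $g\in\C(t)^\times$.
\end{lem}

\begin{proof}
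The ring $\Dr$ is Euclidean on both sides. Let $\mathcal K$ be its skew field of fractions. The order extends to $\mathcal K$, and every element of $\mathcal K$ is an element of $\Dr$ plus one of negative order.

The order of the Dieudonn\'e determinant is a homomorphism $\deg:GL_k(\mathcal K)\to\Z$ (see \cite{CDK}). On a triangular matrix it is the sum of the orders of the diagonal entries. By row reduction it is nonnegative on matrices with entries in $\Dr$, and hence zero on $GL_k(\Dr)$.

Put $\langle v,v'\rangle=v^*Pv'$ on the right module $\Dr^k$. We first find $v$ with $\langle v,v\rangle\in\C(t)^\times$.

Suppose there is a nonzero isotropic vector. By Euclid's algorithm it is a multiple of a vector $v_0$ which belongs to a basis, and $v_0$ is isotropic. As $P$ is invertible, there is $v_1$ with $\langle v_0,v_1\rangle=1$. Then $v=v_1+\frac12v_0(1-\langle v_1,v_1\rangle)$ has $\langle v,v\rangle=1$.

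Suppose there is none. For a basis $e_1,\dots,e_k$ of $\Dr^k$, let $\tilde e_1,\dots,\tilde e_k$ be its Gram--Schmidt orthogonalization over $\mathcal K$, and put $\mu_i=\ord\langle\tilde e_i,\tilde e_i\rangle$. The sum $\mu_1+\dots+\mu_i$ is the value of $\deg$ on the Gram matrix of $e_1,\dots,e_i$. So it is nonnegative, and it is zero for $i=k$. We may therefore choose a basis with $(\mu_1,\dots,\mu_k)$ lexicographically minimal.

Subtracting from $e_{i+1}$ a multiple of $e_i$, we arrange that the coefficient $c$ of $\tilde e_i$ in $e_{i+1}$ has negative order. Exchanging $e_i$ and $e_{i+1}$ then replaces $\mu_i$ by the order of
\[
\langle\tilde e_{i+1},\tilde e_{i+1}\rangle+c^*\langle\tilde e_i,\tilde e_i\rangle c .
\]
This is less than $\mu_i$ if $\mu_{i+1}<\mu_i$. Hence $0\le\mu_1\le\dots\le\mu_k$. The sum is zero, so $\mu_1=0$ and we take $v=e_1$.

Now $\Dr^k=v\Dr\oplus v^\perp$, and $v^\perp$ is free with an invertible Gram matrix. By induction, $P$ is congruent to a diagonal matrix of functions. By Tsen's theorem, every nondegenerate binary form over $\C(t)$ represents $1$. So all the entries but the last can be made equal to $1$.
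\end{proof}

\subsection{Local subspaces}

A self-adjoint $P\in GL_k(\Dr)$ defines a nondegenerate symmetric form $B_P(y,y')=\Res_{t=a}y^TPy'$ on $K_a^k$. Call a subspace $\Lambda\subset K_a^k$ \emph{bounded} if $x^lO_a^k\subset\Lambda\subset x^{-l}O_a^k$ for some $l$. The group $GL_k(\Dr)$ permutes the bounded subspaces. The \emph{defect} of a bounded isotropic subspace is $\dim\Lambda^\perp/\Lambda$.

Let $G$ be a nondegenerate symmetric matrix of functions. For large $l$ the subspace $I_a=x^lO_a^k$ is isotropic for $B_G$, and
\[
X_a=I_a^\perp/I_a
\]
is a nondegenerate quadratic space of dimension $2lk+\ord_a\det G$. An isotropic $\Lambda\supset I_a$ has defect $\dim X_a-2\dim\Lambda/I_a$, which is congruent to $\ord_a\det G$ modulo 2.

Let $P$ be as in Theorem \ref{thm:weyl}. Then $O_a^k$ is isotropic for $B_P$, and its orthogonal is $P^{-1}O_a^k$. So its defect is $d_a$, which is finite and is zero for almost all $a$. If $Q_0\in GL_k(\Dr)$ and $Q_0^*PQ_0=G$, then
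\begin{equation}\label{eq:Lambda}
\Lambda_a=Q_0^{-1}O_a^k
\end{equation}
is isotropic for $B_G$, with the same defect. Hence $\det G$ equals $f$ up to a square in $\C(t)$. In particular, \emph{we can take $g=f$ in Lemma \ref{lem:hermite}.}

\begin{lem}\label{lem:interp}\textbf{(Interpolation)}
Let $\Sigma\subset\C$ be finite. For each $a\in\Sigma$ let a linear map
\[
\lambda_a:x^{p}O_a/x^{q}O_a\longrightarrow x^{p'}O_a/x^{q'}O_a
\]
be given, with exponents depending on $a$. There is $u\in\Dr$, regular outside $\Sigma$, which for each $a\in\Sigma$ maps $x^pO_a$ to $x^{p'}O_a$, maps $x^qO_a$ to $x^{q'}O_a$, and induces $\lambda_a$.
\end{lem}

\begin{proof}
By linearity, assume that $\lambda_b=0$ for $b\neq a$, and that $\lambda_a$ sends $x^i$ to $x^j$ and the other basis monomials to zero. Take $C\ge\max(q,\,q'+i-j)$. Let $c$ be a polynomial which is $1$ at $i$ and $0$ at the other integers in $[p,C]$. Then $x^{j-i}c(x\partial)$ has the required action at $a$ and is regular elsewhere. Multiply it on the left by a polynomial which is $1$ to high order at $a$ and vanishes to high order at the other points of $\Sigma$.
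\end{proof}

\begin{lem}\label{lem:approx}\textbf{(Approximation)}
Let $G=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus G'$, where $G'$ is a diagonal matrix of nonzero functions, possibly of size zero. Let $\Sigma$ be a finite set containing the poles of $G^{\pm1}$, and let $l\ge2$ be large enough that $I_a$ is isotropic for $a\in\Sigma$.

Given $\gamma_a\in SO(X_a)$ for $a\in\Sigma$, there is $U\in GL_k(\Dr)$ with $U^*GU=G$ such that $U^{\pm1}$ are regular outside $\Sigma$, preserve each $I_a$ and $I_a^\perp$, and induce $\gamma_a^{\pm1}$.
\end{lem}

\begin{proof}
Write vectors as $(y_1,y_2,y')$, and accordingly $X_a=X_{a,1}\oplus X_{a,2}\oplus X_a'$. The first two summands are isotropic and dual to each other. Let $u$ be a column in $\Dr^{k-2}$, put $u^\dagger=u^*G'$, and let $\theta=-\theta^*\in\Dr$. The Eichler transformation
\[
E(u,\theta)(y_1,y_2,y')=\bigl(y_1-u^\dagger y'+(\theta-\tfrac12u^\dagger u)y_2,\ \ y_2,\ \ y'+uy_2\bigr)
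\]
preserves $B_G$ and has inverse $E(-u,-\theta)$.

Now take instead linear maps $X_{a,2}\to X'_a$ and $X_{a,2}\to X_{a,1}$, the second one skew. The same formula then describes all the elements of the unipotent radical of the stabilizer of $X_{a,1}$ in $SO(X_a)$.

By Lemma \ref{lem:interp}, any such maps, given for all $a\in\Sigma$ at once, are induced by operators $u,\theta$ which are regular outside $\Sigma$ and respect the components of $I_a$ and $I_a^\perp$. The adjoint operators respect these components as well, and induce the adjoint maps. So we may replace $\theta$ by $(\theta-\theta^*)/2$. Then $E(u,\theta)$ induces the given unipotent elements. The same holds with $y_1$ and $y_2$ exchanged.

Since $\dim X_a\ge8$, the group $SO(X_a)$ is almost simple. The unipotent radicals of two opposite proper parabolic subgroups generate a closed connected normal subgroup, so they generate $SO(X_a)$. Hence products of Eichler transformations induce all of $\prod_aSO(X_a)$.
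\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}

Put $P'=\diag(1,\dots,1,f)$. The hypothesis says that the form $P'$ is isotropic over $\C(t)$. So there are $G$ as in Lemma \ref{lem:approx} and $Q_0,Q_1\in GL_k(\Dr)$ with
\[
Q_0^*PQ_0=G=Q_1^*P'Q_1 .
\]
Let $\Sigma$ be a finite set containing the poles of $Q_0^{\pm1}$, $Q_1^{\pm1}$ and $G^{\pm1}$. The subspaces $\Lambda_a=Q_0^{-1}O_a^k$ and $\Lambda_a'=Q_1^{-1}O_a^k$ are bounded and isotropic, and both have defect $d_a$. We want their images in $X_a$ to lie in one orbit of $SO(X_a)$.

If $d_a>0$, they do. By Witt's theorem they lie in one orbit of $O(X_a)$, and the stabilizer of $\Lambda_a/I_a$ contains a reflection.

If $d_a=0$, they lie in one orbit exactly when
\[
\kappa_a(\Lambda_a,\Lambda'_a)=\dim\Lambda_a/(\Lambda_a\cap\Lambda_a')\bmod2
\]
vanishes. On subspaces of defect zero, the function $\kappa_a$ is additive and invariant under isometries. So for an isometry $T$, the value $\kappa_a(\Lambda,T\Lambda)$ does not depend on $\Lambda$.

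Take $T_b=\diag(t-b,(t-b)^{-1},1,\dots,1)$ with $b\in\Sigma$. Compute with $\Lambda=O_a\oplus O_a\oplus\Lambda''$, where $\Lambda''$ has defect zero for $G'$. Such a $\Lambda''$ exists because $\ord_a\det G'$ is even. We find that $\kappa_a(\Lambda,T_b\Lambda)$ is $1$ for $b=a$ and $0$ otherwise. After multiplying $Q_1$ on the right by some of the $T_b$, we may assume that $\kappa_a(\Lambda_a,\Lambda'_a)=0$ for all $a\in\Sigma$ with $d_a=0$.

Choose $l$ so large that $I_a\subset\Lambda_a\cap\Lambda_a'$ for $a\in\Sigma$. Lemma \ref{lem:approx} gives an isometry $U$ with $U\Lambda_a'=\Lambda_a$ for all $a\in\Sigma$. Then $Q=Q_0UQ_1^{-1}$ satisfies $Q^*PQ=P'$, and $QO_a^k=O_a^k$ for every $a\in\C$. So $Q$ and $Q^{-1}$ have polynomial coefficients. \qed

\section{Proof of the classification}\label{sec:proof}

\subsection{Construction of the correspondences}\label{sec:constr}

We prove part (2) of Theorem \ref{thm:main}. If $r$ is invertible, then $d_a=0$ for $a\neq0$. Also $d_0=d$, since both numbers are the dimension of the kernel of $P$ on $R^k/\C[t]^k=K_0^k/O_0^k$. By Theorem \ref{thm:weyl} and Lemma \ref{lem:structure}(3), we may assume that
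\[
P=\diag(1,\dots,1,t^d).
\]
This shows that the isomorphism class depends only on $n$, $N$ and $d$.

The fields $\psi_i=\chi_i$ for $i<k$ and $\psi_k=t^{-d/2}\chi_k$ satisfy the relations of $k$ neutral fermions. They make $W$ a $\sigma$-twisted $F^{\ten k}$-module, where $\sigma$ multiplies $\psi_k$ by $(-1)^d$ and fixes the other generators. The fields $t^jY_W(v,t)$ which contain only integer powers of $t$ span the algebra generated by $R$ and the $\chi_i$, which is $\A$.

The correspondence of type A \cite{Kac} identifies $F^{\ten k}$ with $V_{\Z^{k/2}}$ by
\[
e^{\pm\alpha_j}=(\psi_{2j-1}\pm\sqrt{-1}\,\psi_{2j})/\sqrt2,\qquad 1\le j\le k/2,
\]
and its Heisenberg fields are bilinear. For odd $d$, the automorphism $\sigma$ exchanges $e^{\alpha_{k/2}}$ and $e^{-\alpha_{k/2}}$, so it lifts the reflection in $\alpha_{k/2}$ (compare \cite{BV}). This proves part (2).

For $d=0$, the induced module $W$ is $F^{\ten k}$ itself. For $d=1$, it is the tensor product of $F^{\ten(k-2)}$ with the induced module for $\diag(1,t)$, which is the Fock space of type B. This gives the spaces of states listed after the theorem.

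\subsection{Invertibility is necessary}

In this subsection and the next two, we assume that $F_N(r)$ has a bosonization, and we use the homomorphism \eqref{eq:varpi}.

The map $\alpha\mapsto(\alpha,\alpha)\bmod2$ is linear on $L/2L$ and vanishes on the radical of the form modulo 2. So there is $\xi\in L$ with $(\xi,\alpha)\equiv(\alpha,\alpha)\pmod2$ for all $\alpha\in L$. Let $J\in\A_S$ be the Heisenberg field of $\xi$. From $V_L$ it inherits the following properties.
\begin{itemize}
\item The operators $J_{(m)}$, $m\ge0$, are $S$-linear and commute. They are locally nilpotent for $m\ge1$.
\item The operator $J_{(0)}$ is diagonalizable. Its eigenvalues are even integers on the even part of $\A_S$ and odd integers on the odd part.
\end{itemize}

\begin{prop}
The bicharacter $r$ is invertible.
\end{prop}

\begin{proof}
Adjoin odd fields $\eta_1,\dots,\eta_k$ with $\eta_i(t)\chi_j(s)\sim\delta_{ij}/(t-s)$ and $\eta_i(t)\eta_j(s)\sim0$. By Lemma \ref{lem:structure}, applied at order 1 to these $2k$ fermions, we get a vertex superalgebra containing $\A_S$. By Wick's theorem, $(\eta_i)_{(m)}\A_S\subset\A_S$ for $m\ge0$.

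By skew-symmetry, $J_{(0)}\eta_i$ is then an odd element of $\A_S$. Since $J_{(0)}$ is bijective on the odd part of $\A_S$, there is an odd $y_i\in\A_S$ with $J_{(0)}(\eta_i-y_i)=0$.

For $m\ge0$, the operator $(\eta_i-y_i)_{(m)}$ preserves $\A_S$, reverses parity, and commutes with $J_{(0)}$. The eigenvalues of $J_{(0)}$ determine the parity, so this operator vanishes on $\A_S$. Hence
\[
(y_i)_{(m)}\chi_j=\delta_{m,0}\delta_{ij}\qquad(m\ge0).
\]
By Lemma \ref{lem:structure}(1), the component of $y_i$ in $\A^1_S$ satisfies the same equations. Write this component as $\sum_jM_{ij}\chi_j$ with $M\in\Mat_k(S[\partial])$. The equations say that $MP=1$.

The ring $S[\partial]=\bigoplus_{j=0}^{e-1}t^{j/e}\D$ is graded by $\Z/e\Z$. The component of $M$ of degree zero is a left inverse of $P$ over $\D$, and its adjoint is a right inverse.
\end{proof}

By Lemma \ref{lem:hermite}, we now have $Q_0^*PQ_0=\diag(1,\dots,1,g)$. Fix $a\neq0$ at which $Q_0^{\pm1}$ and $g^{\pm1}$ are regular. Write $O=O_a$ and $K=K_a$, and embed $S$ in $O$ by Taylor expansion. Since $g$ is a square in $O$, Lemma \ref{lem:structure}(2) gives
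\begin{equation}\label{eq:local}
\A_O\cong F^{\ten k}\ten O .
\end{equation}

\subsection{The number of components is even}

\begin{prop}
The number $k=nN$ is even.
\end{prop}

\begin{proof}
By \eqref{eq:local}, the space $M=F^{\ten k}$ is a module over $\A_K$, with $u\ten g$ acting as $g(x)Y(u,x)$. It is irreducible even if its $\Z_2$-grading is ignored.

Let $K'=K[x^{1/2}]$, and adjoin an indeterminate $\ell$ with $\partial\ell=1/(2x)$. Li's operator
\[
\Delta=x^{J_{(0)}/2}e^{\mathcal N},\qquad \mathcal N=\sum_{m\ge1}(\partial^{(m)}\ell)\,J_{(m)},
\]
is a $K'$-linear bijection of $\A_{K'}$, because $\mathcal N$ is locally nilpotent and has coefficients in $K$.

We check that $\Delta$ is an automorphism. The operator $(\ell J)_{(0)}=\ell J_{(0)}+\mathcal N$ is a derivation of all the products. So $e^{\tau\ell J_{(0)}}e^{\tau\mathcal N}$ respects the products, as a power series in $\tau$. Apply this to eigenvectors $b,c$ of $J_{(0)}$, where $b$ has eigenvalue $j$. Using \eqref{eq:tensor} and cancelling the exponentials of $\ell$, we get
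\[
e^{\tau\mathcal N}(b_{(m)}c)=\sum_{i\ge0}\binom{\tau j/2}{i}x^{-i}\,(e^{\tau\mathcal N}b)_{(m+i)}(e^{\tau\mathcal N}c).
\]
Both sides are polynomials in $\tau$. At $\tau=1$ the identity says that $\Delta(b_{(m)}c)=(\Delta b)_{(m)}(\Delta c)$.

The eigenvalues of $J_{(0)}$ on odd elements are odd, so $\psi_i'=x^{1/2}\Delta\psi_i$ lies in $\A_K$. These elements generate $\A_{K'}$ over $K'$, and hence $\A_K$ over $K$. Their anticommutator is given by the scalar operator $x$. Thus their fields $\sum_{m\in\Z}\psi'_{i,m}x^{-m}$ on $M$ satisfy the Ramond relations
\[
\{\psi'_{i,m},\psi'_{j,m'}\}=\delta_{ij}\delta_{m+m',0},
\]
and $M$ is irreducible under these modes.

Suppose that $k$ is odd, and put
\[
\Gamma=\psi'_{1,0}\cdots\psi'_{k,0}\prod_{i=1}^k\prod_{m>0}(1-2\psi'_{i,-m}\psi'_{i,m}).
\]
The factors of the infinite product commute, and almost all of them fix any given vector. Both $\psi'_{1,0}\cdots\psi'_{k,0}$ and the infinite product commute with the zero modes and anticommute with the other modes. So $\Gamma$ commutes with all the modes.

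The operator $\Gamma$ is odd, and $\Gamma^2$ is a nonzero scalar. Its two eigenspaces are exchanged by the parity operator, so they are nonzero proper submodules of $M$. This is a contradiction.
\end{proof}

\subsection{The number of bosons}

\begin{prop}
The lattice $L$ is positive semidefinite, and $\rank L\ge k/2$.
\end{prop}

\begin{proof}
By \eqref{eq:local}, we have a surjection $\varpi:V_L\ten O\to F^{\ten k}\ten O$. Filter both sides by the usual conformal weight, giving $O$ weight zero. By \eqref{eq:tensor}, the $m$th product of elements of weights at most $p$ and $p'$ has weight at most $p+p'-m-1$. We do not assume that $\varpi$ respects the filtrations.

Suppose that $(\alpha,\alpha)=-q<0$, and let $\varpi(e^\alpha)$ have weight at most $p$. Since $e^{\alpha}_{(jq-1)}e^{j\alpha}=\pm e^{(j+1)\alpha}$, the element $\varpi(e^{j\alpha})$ has weight at most $jp-qj(j-1)/2$. For large $j$ this is negative, so $\varpi(e^{j\alpha})=0$. But one of the products of $e^{-j\alpha}$ with $e^{j\alpha}$ is $\pm1$, a contradiction. So $L$ is positive semidefinite.

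Consider the monomials $(\psi_{i_1})_{(-m_1)}\cdots(\psi_{i_p})_{(-m_p)}1$, taken in a fixed order, with distinct pairs $(i_j,m_j)$, with $m_j\ge1$, and with $\sum m_j\le E$. They are linearly independent over $O$, and each has $p\le\sqrt{2kE}$. They are counted by $k$-coloured partitions into distinct parts. By the Hardy--Ramanujan asymptotics, the logarithm of their number is asymptotic to $\pi\sqrt{kE/3}$.

Choose a lift of each $\psi_i$ to $V_L\ten O$. There is a constant $C$ such that the resulting lifts of the monomials lie in $U_E\ten O$, where $U_E\subset V_L$ is spanned by the vectors of weight at most $E+C\sqrt E$ whose charges have coordinates at most $C\sqrt E$ in absolute value.

The number of these charges grows polynomially in $E$. Since $L$ is semidefinite, the weight of a vector bounds its degree in the Heisenberg Fock space. Counting $(\rank L)$-coloured partitions gives
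\[
\log\dim U_E\le(1+o(1))\,\pi\sqrt{2E\rank L/3}.
\]
The number of monomials is at most $\dim U_E$, so $k\le2\rank L$.
\end{proof}

This completes the proof of part (1) of Theorem \ref{thm:main}.

\subsection{Two components and odd defect}\label{sec:two}

Let $r$ be invertible, $k=2$ and $d$ odd. Choose $Q_0\in GL_2(\Dr)$ with $Q_0^*PQ_0=G=\diag(1,t)$, and define $\Lambda_a$ by \eqref{eq:Lambda}.

The form $G$ is anisotropic over $\C(t)$. Looking at leading coefficients, we get
\[
\ord(v^*Gv)=2\ord v\qquad(v\in\Dr^2).
\]
Hence any other element of $GL_2(\Dr)$ which brings $P$ to order zero has the form $Q_0U$ with $U\in GL_2(\C(t))$. So the finite set
\[
\Sigma(P)=\{a\in\C^\times:\ \Lambda_a\text{ is not an }O_a\text{-module}\}
\]
can be computed from any such element.

\begin{prop}\label{prop:two}
The following are equivalent.
\begin{enumerate}
\item[(a)] The set $\Sigma(P)$ is empty.
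\item[(b)] $P$ is congruent over $\D$ to a matrix of functions.
\item[(c)] $P$ is congruent over $\D$ to $\diag(1,t)$.
\item[(d)] $F_N(r)$ has a bosonization with bilinear Heisenberg fields.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Since $R$ is a principal ideal domain, there is $U\in GL_2(\C(t))$ with $UO_a^2=\Lambda_a$ for all $a\neq0$. Then $Q_0U\in GL_2(\D)$, and it brings $P$ to order zero.

(b)$\Rightarrow$(c). The matrix of functions lies in $GL_2(R)$, and its determinant is a constant times an odd power of $t$. Over $\C[t^{\pm1/2}]$ the quadratic form is therefore a product of two linear forms which make up a basis. The conjugation $t^{1/2}\mapsto-t^{1/2}$ exchanges the two isotropic lines. So there is a basis of conjugate isotropic vectors $b,\bar b$.

Their pairing is a unit of $R$, and we rescale $b$ by a monomial to make it $1$. Then $b+\bar b$ and $t^{1/2}(b-\bar b)$ form a basis of $R^2$ with Gram matrix $\diag(2,-2t)$.

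(c)$\Rightarrow$(d). By Lemma \ref{lem:structure}(2), the algebra $\A$ has linear generators with anticommutator $\diag(1,t)$. The construction of Section \ref{sec:constr} applies to them, with $L=\Z$.

(d)$\Rightarrow$(a). Since $J_{(0)}\neq0$, there is an eigenvector $h\in L\ten\C$ of $\sigma$ with $h_{(0)}\neq0$ on $\A_S$. Choose a fractional power $g_0$ of $t$ with $g_0\varpi(h)\in\A$. For $g\in\{1,t\}$ put
\begin{equation}\label{eq:Z}
Z_g=(gg_0\varpi(h))_{(0)}=gg_0h_{(0)}+\sum_{m\ge1}\partial^{(m)}(gg_0)\,h_{(m)} .
\end{equation}
The last sum is locally nilpotent and commutes with the first term. So $Z_g$ is nonzero and locally finite over $S$, and its eigenvalues have the form $gg_0(h,\alpha)$ with $\alpha\in L$.

Identify $\A^1$ with the right module $\D^2$ by $u\mapsto u^*\chi$. By bilinearity, the derivation $Z_g$ preserves $\A^1$. It commutes with $R$ and $\partial$, so it acts by a matrix over $\D$, which we also call $Z_g$. This matrix is nonzero because $\A^1$ generates $\A$. The derivation property gives $Z_g^*P+PZ_g=0$.

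Put $Z_g'=Q_0^{-1}Z_gQ_0$. This matrix is skew-adjoint for $G$ and preserves every $\Lambda_a$ with $a\neq0$. Its leading coefficient is symmetric or skew for the anisotropic form $G$, so it is not nilpotent. Hence the $j$th power of $Z_g'$ has order $j\ord Z_g'$, and local finiteness forces $\ord Z'_g=0$. Thus
\[
Z_g'=z_g\begin{pmatrix}0&-t\\1&0\end{pmatrix},\qquad z_g\in\C(t)^\times .
\]
Its eigenvalues are $\pm z_g\sqrt{-t}$. Comparing with \eqref{eq:Z}, we see that $z_1$ is a monomial and that $z_t$ is a constant multiple of $tz_1$.

Therefore $Z_1'Z_1'$ and $Z_t'Z_1'$ are nonzero multiples of $t^j$ and $t^{j+1}$, for some $j\in\Z$, and both preserve $\Lambda_a$. For $a\ne0$, multiplication by $t^j$ is bijective on the finite-dimensional space $\Lambda_a/x^lO_a^2$, so $t^j\Lambda_a=\Lambda_a$. It follows that $t\Lambda_a\subset\Lambda_a$. As $\Lambda_a$ is bounded, it is an $O_a$-module.
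\end{proof}

If $r$ has simple poles, then (b) holds trivially. Suppose that $r$ is homogeneous. For $\lambda>0$, the substitution $t\mapsto\lambda t$, $\partial\mapsto\lambda^{-1}\partial$ turns $P$ into $EPE$, with $E$ constant, diagonal and invertible. So $\lambda^{-1}\Sigma(P)=\Sigma(EPE)=\Sigma(P)$. A finite subset of $\C^\times$ with this property is empty, so (a) holds.

Finally, take $P$ from Example \ref{ex:exotic}, and let $x=t-1$. A direct computation gives
\[
P=Q^*GQ,\qquad Q=\begin{pmatrix}x^{-1}-\partial&-x\\ \partial&x\end{pmatrix}
=\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}x^{-1}&0\\ \partial&x\end{pmatrix}\in GL_2(\Dr).
\]
With $Q_0=Q^{-1}$ we find
\[
\Lambda_1=QO_1^2=(\C x^{-1}+xO_1)\oplus O_1 .
\]
This contains $(x^{-1},0)$ but not $(1,0)$, so $1\in\Sigma(P)$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Change of the order}

To prove Corollary \ref{cor:order}, it is enough to show that invertibility and the defect do not depend on the order. Define an operator $\mathcal P$ on $\C[z^{\pm1}]^n$ by
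\[
(\mathcal Pg)(z)=\{\phi(z),\Res_wg(w)^T\phi(w)\}.
\]
It does not depend on $N$. It equals $P$ if we use the basis $z^{N-1-i}$ over $R$ in the source and the basis $z^i$ in the target. Both bases identify $\C[t]^k$ with $\C[z]^n$, so $d$ is the codimension of $\mathcal P\,\C[z]^n$ in $\C[z]^n$.

In either basis, $\Mat_k(\D)$ is the algebra $\mathcal M_N$ of all operators on $\C[z^{\pm1}]^n$ which are killed by a power of $\operatorname{ad}z^N$. The generalized eigenspaces of conjugation by $z^N$ define a $\Z/p\Z$-grading of $\mathcal M_{pN}$, whose part of degree zero is $\mathcal M_N$. The inverse of an element of degree zero has degree zero. So $\mathcal P$ is invertible in $\mathcal M_{pN}$ if and only if it is invertible in $\mathcal M_N$. \qed

\section{Summary}

We have reduced the existence of a boson-fermion correspondence for a fermionic bicharacter to two conditions: the anticommutator is invertible, and $nN$ is even. These are necessary for every isomorphism with a twisted vertex algebra of lattice type, and at least $nN/2$ bosons are needed. For $nN>2$ they are also sufficient. The algebra is then determined by $n$, $N$ and the defect, and it is bosonized by $nN/2$ bosons, at most one of them twisted.

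For $nN=2$ the same conditions suffice for all homogeneous bicharacters, all bicharacters with simple poles, and all bicharacters of even defect. In the remaining case Proposition \ref{prop:two} decides the existence of a correspondence with bilinear Heisenberg fields. Whether Heisenberg fields of higher degree can bosonize Example \ref{ex:exotic}, without an increase of the order, remains open.

\end{document}
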